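\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\bends}{\operatorname{bends}}
\newcommand{\Bp}{\mathbf{B}_+}
\newcommand{\simq}{\sim_{\bbQ}}
\newcommand{\Y}{Y_{\bullet}}
\newcommand{\eps}{\varepsilon}

\title[Vertices and bends of Newton--Okounkov bodies]{On the number of vertices and bends of Newton--Okounkov bodies}
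\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a surface, the Picard number bounds the number of vertices of a Newton--Okounkov polygon. We study the corresponding question in arbitrary dimension $n$. If $n\ge3$, every ample divisor has Newton--Okounkov polytopes with any number $v\ge n+1$ of vertices. What remains bounded is the number of \emph{bends}, an invariant of convex bodies which for a polygon counts the first coordinates of its interior vertices.

We determine all possible numbers of bends for every big divisor on every smooth complex projective variety. As a consequence, in every dimension the Newton--Okounkov bodies of a single ample divisor determine the Picard number.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\ge2$ and let $D$ be a big divisor on $X$. A \emph{model} of $X$ is a birational morphism $\pi:Y\to X$ with $Y$ smooth and projective. An \emph{admissible flag} on $Y$ is a chain
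\[\Y: Y=Y_0\supset Y_1\supset\dots\supset Y_n=\{p\}\]
of irreducible subvarieties of codimensions $0,1,\dots,n$, all smooth at $p$. Taking successive orders of vanishing along the flag assigns a vector $v_{\Y}(f)\in\bbZ^n$ to each nonzero $f\in H^0(Y,m\pi^*D)$. The closure of the set of all $v_{\Y}(f)/m$ is the Newton--Okounkov body $\Delta_{\Y}(D)$, a convex body of volume $\vol(D)/n!$ (see \cite{LM09,KK12}). We say that the flag lies \emph{over} $X$, and that it lies \emph{on} $X$ if $Y=X$. Flags over $X$ account for all valuations of rank $n$ of the function field \cite[Theorem 2.9]{CFKLRS}.

On a surface $S$ these bodies are polygons \cite{KLM12}. Ro\'e and Szemberg \cite[Theorem 1.1]{RS} showed that flags on $S$ give at most $mv(S)\le2\rho(S)+1$ vertices, where $\rho$ is the Picard number and $mv(S)$ is computed from the negative definite configurations of curves. They also showed that for ample $D$ all numbers from $3$ to $mv(S)$ occur. For flags over $S$, Moyano-Fern\'andez, Nickel and Ro\'e \cite{MNR} obtained the bound $2\rho_D+2$, with $\rho_D$ as defined below. They conjectured that for ample $D$ all numbers from $3$ to $2\rho(S)+2$ occur, so that the polygons of $D$ determine $\rho(S)$. Yu \cite{Yu} has recently proved this conjecture.

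These results rest on Zariski decomposition and on the intersection form of a surface. Our aim is to remove the restriction on the dimension, together with the ampleness assumption. For vertices, the answer in higher dimension does not depend on $X$.

\begin{proposition}\label{vertices}
If $n\ge3$ and $D$ is ample, then for every $v\ge n+1$ there is a flag $\Y$ on $X$ such that $\Delta_{\Y}(D)$ is a polytope with exactly $v$ vertices.
\end{proposition}

So a different quantity has to be counted. Let $\Delta\subset\bbR^n$ be a convex body on which the first coordinate $x_1$ ranges over $[\nu,\mu]$. Write $\Delta_t=\Delta\cap\{x_1=t\}$ and $\Delta_{\ge t}=\Delta\cap\{x_1\ge t\}$. For $\nu<t<s<\mu$, removing from $\Delta_{\ge t}$ a pyramid with base $\Delta_t$ and apex in $\Delta_s$ leaves the volume
\[e_s(t)=\vol_n(\Delta_{\ge t})-\frac{s-t}{n}\vol_{n-1}(\Delta_t)>0.\]
We call an interval $(r,s)$, with $\nu\le r<s<\mu$, a \emph{bend} of $\Delta$ if $e_s^{1/(n-1)}$ is not concave on $(r,s)$. We write $\bends(\Delta)$ for the supremum of the numbers of pairwise disjoint bends. For a polygon, this is the number of $t\in(\nu,\mu)$ which are first coordinates of vertices. For a polytope, it is at least the number of $t\in(\nu,\mu)$ such that $\Delta_t$ contains a face of $\Delta$ of codimension two (Lemma \ref{polygon}).

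On the side of $X$ we use the following invariants.
\begin{itemize}
\item $\Null(D)$ is the set of prime divisors contained in the augmented base locus $\Bp(D)$. As in \cite{MNR}, we put $\rho_D=\rho(X)-\#\Null(D)$.
\item A set of prime divisors is \emph{exceptional} if it is contained in $\Null(L)$ for some big $\bbQ$-divisor $L$ (compare \cite{Bou04}). On a surface this means that its intersection matrix is negative definite.
\item $\ex(D)$ is the largest number of prime divisors that can be added to $\Null(D)$ so that the resulting set is exceptional.
\end{itemize}
If $D$ is ample, then $\Null(D)$ is empty, $\rho_D=\rho(X)$, and $\ex(D)$ depends only on $X$.

\begin{theorem}\label{main}
Let $D$ be a big divisor on a smooth complex projective variety $X$ of dimension $n\ge2$.
\begin{enumerate}
\item[(a)] As $\Y$ ranges over the flags on $X$ with $Y_1\notin\Null(D)$, the values of $\bends(\Delta_{\Y}(D))$ are exactly $0,1,\dots,\ex(D)$.
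\item[(b)] As $\Y$ ranges over all flags over $X$, the values of $\bends(\Delta_{\Y}(D))$ are exactly $0,1,\dots,\rho_D$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For every ample divisor $D$ on $X$,
\[\rho(X)=\max_{\Y\text{ over }X}\bends(\Delta_{\Y}(D)).\]
In particular, the set of Newton--Okounkov bodies of $D$ determines $\rho(X)$.
\end{corollary}

Part (a) is the counterpart of the theorem of Ro\'e and Szemberg, and part (b) is that of the results of \cite{MNR,Yu}. We assume neither finite generation nor the existence of Zariski decompositions, and the bodies need not be polytopes. For $n=2$ the corollary follows from \cite{MNR,Yu}. In that dimension the cited papers also distinguish between one and two vertices with the same first coordinate, which bends do not.

Section \ref{sec:slices} collects the facts on volumes that we use. In Section \ref{sec:upper} we show that a new divisor enters the augmented base locus of $\pi^*D-tY_1$ within each bend. The upper bounds then follow by counting as in \cite{RS,MNR}. We have no converse to this statement when $n\ge3$, so Section \ref{sec:right} gives a criterion for bends to appear. It requires the divisors to enter at widely separated scales, an idea which goes back to \cite[Lemma 5.3]{RS}. The main step is Proposition \ref{step} in Section \ref{sec:valuations}. Like Yu's construction on surfaces, it adds one divisor at a time and moves the valuation towards it. Negative definiteness is replaced by a bound on orders of poles, and the Hodge index theorem by Diskant's inequality. Theorem \ref{main} and Proposition \ref{vertices} are proved in Section \ref{sec:counting}.

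\section{Volumes and slices}\label{sec:slices}

Let $L$ be a big $\bbR$-divisor on a smooth projective variety $Y$ of dimension $n$. We use the following known results.

\begin{enumerate}
\item[(V1)] The volume is of class $C^1$ on the big cone, with differential $n\langle L^{n-1}\rangle$ at $L$. The curve class $\langle L^{n-1}\rangle$ is nonnegative on effective divisors and positive on big ones, and $\langle L^{n-1}\rangle\cdot L=\vol(L)$. For a prime divisor $G$, the number $\langle L^{n-1}\rangle\cdot G$ is the restricted volume of $L$ along $G$, and it vanishes exactly when $G\in\Null(L)$ \cite[Theorems A, B and \S4]{BFJ09}.

\item[(V2)] The function $L\mapsto(\langle L^{n-1}\rangle\cdot G)^{1/(n-1)}$ is concave on the convex cone of big classes with $G\notin\Null(L)$ \cite[Theorem A]{ELMNP}.

\item[(V3)] There is a decomposition $L=P_\sigma+N_\sigma$, where $P_\sigma$ lies in the closed movable cone and the asymptotic fixed part $N_\sigma$ is supported on $\Null(L)$. The components of $N_\sigma$ are numerically independent \cite[III.1]{Nak04}.

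\item[(V4)] If $Q\ge0$ is supported on $\Null(L)$, then $H^0(mL+mQ)=H^0(mL)$ for all $m>0$ \cite[Theorem B]{FKL16}.

\item[(V5)] If $Q\ge0$, then $\Bp(L+Q)\subset\Bp(L)\cup\Supp Q$. For a model $g:Y'\to Y$, the locus $\Bp(g^*L)$ is the union of $g^{-1}\Bp(L)$ and the exceptional locus \cite[Proposition 2.3]{BBP13}.

\item[(V6)] (Fujita approximation.) Let $L$ be rational and let $G\notin\Null(L)$ be a prime divisor. There is a sequence of models $g:Y'\to Y$, which are isomorphisms off $\Bp(L)$, and of ample $\bbQ$-divisors $P$ on $Y'$, such that $g^*L-P$ is effective and supported on $g^{-1}\Bp(L)$, and
\[P^n\to\vol(L),\qquad g_*P^{n-1}\to\langle L^{n-1}\rangle,\qquad P^{n-1}\cdot G'\to\langle L^{n-1}\rangle\cdot G.\]
Here $G'$ is the strict transform of $G$. To obtain this, resolve $|m(L-A)|$ with $A$ small and ample. Then apply \cite[Theorem 2.13]{ELMNP} and (V1) to $Y$, to $G$, and to very ample divisors spanning $N^1(Y)_\bbR$.

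\item[(V7)] (Diskant's inequality.) Let $\alpha,\beta$ be nef with $\alpha^n=\beta^n=1$, and put $u=\alpha^{n-1}\cdot\beta$. Then $\alpha-r\beta$ is pseudo-effective for $r=u^{1/(n-1)}-(u^{n/(n-1)}-1)^{1/n}$ \cite[Theorem F]{BFJ09}.
\end{enumerate}

\begin{remark}\label{independent}
Let $L$ be rational and let $Q$ be the sum of the elements of $\Null(L)$. By (V4), $Q$ is contained in the asymptotic fixed part of $L+Q$, so its components are numerically independent. They are orthogonal to $\langle L^{n-1}\rangle$, and hence $\#\Null(L)\le\rho(Y)-1$. Note also that, by (V5), $\rho_D$ does not change when $D$ is pulled back to a model.
\end{remark}

Now fix a flag $\Y$ on a model $\pi:Y\to X$. Put $\Delta=\Delta_{\Y}(D)$, $E=Y_1$ and $D_t=\pi^*D-tE$. For $0\le t<\mu$ the body $\Delta_{\ge t}$ is a translate of $\Delta_{\Y}(D_t)$ (see \cite[\S4]{LM09}, \cite[\S1]{KL17}), so
\begin{equation}\label{cap}
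n!\vol_n(\Delta_{\ge t})=\vol(D_t).
\end{equation}
In particular the bends of $\Delta$ depend only on $D$ and the valuation $\ord_E$. Put $\gamma_t=\langle D_t^{n-1}\rangle$. Differentiating \eqref{cap} gives $(n-1)!\vol_{n-1}(\Delta_t)=\gamma_t\cdot E$ for $\nu<t<\mu$. Thus $E\notin\Null(D_t)$, and for $\nu<t<s<\mu$ we have
\begin{equation}\label{excess}
n!\,e_s(t)=\gamma_t\cdot D_t-(s-t)\,\gamma_t\cdot E=\gamma_t\cdot D_s.
\end{equation}
Moreover, (V5) gives
\begin{equation}\label{nested}
\Null(\pi^*D)\setminus\{E\}\subset\Null(D_t)\subset\Null(D_s).
\end{equation}

\section{Bends and base loci}\label{sec:upper}

We first relate bends to faces.

\begin{lemma}\label{polygon}
Let $\Delta$ be a polytope and $\nu\le r<s<\mu$. If $\Delta_t$ contains an $(n-2)$-dimensional face of $\Delta$ for some $t\in(r,s)$, then $(r,s)$ is a bend. For $n=2$ the converse holds.
\end{lemma}
\begin{proof}
Let $\ell(t)=\vol_{n-1}(\Delta_t)$. Each one-sided derivative of $\ell$ at $t$ is a sum over the facets of $\Delta_t$, in which a facet contributes its volume times its outward velocity. The left and right velocities agree unless the facet is a face of $\Delta$, and in that case the right one is smaller. So the hypothesis gives $\ell'(t-)>\ell'(t+)$. Then the derivative of $e_s$ jumps upwards at $t$, and so does that of $e_s^{1/(n-1)}$.

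If $n=2$ and no vertex lies over $(r,s)$, then $\ell$ is affine there and $e_s''=-(s-t)\ell''/2=0$.
\end{proof}

We return to $\Delta=\Delta_{\Y}(D)$, with the notation of Section \ref{sec:slices}.

\begin{proposition}\label{wall}
If $\nu<r<s<\mu$ and $\Null(D_r)=\Null(D_s)$, then $(r,s)$ is not a bend.
\end{proposition}
\begin{proof}
Write $D_s=P_\sigma+N_\sigma$ as in (V3). For $t\in(r,s)$ we have $\Null(D_t)=\Null(D_s)$ by \eqref{nested}, so $\gamma_t\cdot N_\sigma=0$. Hence $n!\,e_s(t)=\gamma_t\cdot P_\sigma$ by \eqref{excess}.

The class $P_\sigma$ is a limit of classes $cG$, where $c>0$ and $G$ is a general member of a linear system without fixed components which defines a birational map. Such a $G$ is prime and big, so by (V1) it belongs to no $\Null(D_t)$. By (V2) the function $t\mapsto(\gamma_t\cdot cG)^{1/(n-1)}$ is concave on $(r,s)$, and concavity passes to the limit.
\end{proof}

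\begin{theorem}\label{bound}
For every flag $\Y$ over $X$,
\begin{equation}\label{count}
\bends(\Delta_{\Y}(D))\le\max_{s\in(\nu,\mu)\cap\bbQ}\#\big(\Null(D_s)\setminus\Null(\pi^*D)\big)\le\rho_D.
\end{equation}
If the flag lies on $X$ and $Y_1\notin\Null(D)$, then $\bends(\Delta_{\Y}(D))\le\ex(D)$.
\end{theorem}
\begin{proof}
Let $(r_1,s_1),\dots,(r_k,s_k)$ be disjoint bends, in increasing order. After increasing $r_1$ slightly we may assume that $r_1>\nu$. By \eqref{nested} and Proposition \ref{wall}, the set $\Null(D_t)$ gains a new element across each bend, and none of these elements belongs to $\Null(\pi^*D)$. This gives the first inequality.

By Remark \ref{independent} and \eqref{nested}, the middle term of \eqref{count} is at most
\[\rho(Y)-1-(\#\Null(\pi^*D)-1)=\rho_D.\]
In the situation of the last claim, $\Null(D_s)$ is an exceptional set on $X$ which contains $\Null(D)$.
\end{proof}

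\section{Bends near the right end}\label{sec:right}

For a convex body $\Delta$ and $0<x\le\mu-\nu$, put
\[\Phi(x)=x^{-n}\vol_n(\Delta_{\ge\mu-x}).\]
If $\Delta$ is a pyramid with base $\Delta_\nu$, this function is constant. A sufficiently large drop of $\Phi$ forces a bend.

\begin{lemma}\label{drop}
Let $0<2y\le x<z\le\mu-\nu$. If $(\mu-z,\mu-y)$ is not a bend, then
\[\Phi(x)-\Phi(z)\le n\,2^n\,\Phi(2y)\,y/x.\]
\end{lemma}
\begin{proof}
Let $V(u)=u^n\Phi(u)$ and $e(u)=e_{\mu-y}(\mu-u)=V(u)-(u-y)V'(u)/n$. The function $e^{1/(n-1)}$ is concave and positive on $(y,z)$, so $e(u)/(u-y)^{n-1}$ is nonincreasing. Since $V'\ge0$, we get for $2y\le u<z$
\[-\frac{u^{n+1}}{n}\Phi'(u)=V(u)-\frac un V'(u)\le e(u)\le\Big(\frac uy\Big)^{n-1}V(2y)=2^n\Phi(2y)\,y\,u^{n-1}.\]
Divide by $u^{n+1}$ and integrate from $x$ to $z$.
\end{proof}

By a \emph{divisorial valuation} we mean $w=q\ord_E$, where $E$ is a prime divisor on a model and $q\in\bbQ_{>0}$. It is evaluated on $\bbQ$-divisors through local equations. By a \emph{function} we mean a formal rational power $\varphi$ of a nonzero rational function. It is \emph{regular} on an open set if the $\bbQ$-divisor $\dv\varphi$ is effective there.

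Let $\Theta\ne0$ be an effective $\bbQ$-divisor on $X$. We say that $w$ \emph{controls} $\Theta$, with constant $C>0$, if
\[w(\varphi)\le0\quad\text{and}\quad\dv\varphi\ge C\,w(\varphi)\,\Theta\]
for every function $\varphi$ which is regular off $\Supp\Theta$. Thus $-w$ behaves like a degree which bounds all orders of poles. For a line in the plane, this is akin to the negative valuations of \cite{GM16}.

From now on our data depend on a small rational parameter $\eps>0$. A \emph{constant} is a positive rational number independent of $\eps$, and the words \emph{bounded} and \emph{uniformly} refer to $\eps$ as well. We fix a Euclidean norm on $N^1(X)_\bbR$.

In the next proposition we assume that
\begin{equation}\label{kodaira}
D\simq A+N,\qquad A\text{ ample},\qquad N\ge0,\qquad \Supp N=R,
\end{equation}
where $R$ is the sum of the elements of $\Null(D)$. This can always be achieved on a model. Indeed, resolve $|m(D-A_0)|$, where $A_0$ is a small ample $\bbQ$-divisor and the base locus is $\Bp(D)$, and use (V5).

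\begin{proposition}\label{criterion}
Assume \eqref{kodaira}. Suppose that for each small $\eps$ we are given a divisorial valuation $w=q\ord_E$ and positive rational multiples $H_1,\dots,H_k$ of distinct prime divisors not in $R$, with the following properties.
\begin{enumerate}
\item $D\simq D':=c_1H_1+\dots+c_kH_k+N'$, where $N'\ge0$ is supported on $R$ and $c_i/\eps^{i-1}\to1$ as $\eps\to0$.
\item The classes of the $H_i$ stay in a compact subset of $N^1(X)_\bbR\setminus\{0\}$, and that of $H_1$ stays in a compact subset of the ample cone.
\item $w(R)=0$, $w(H_1)=1$, the $w(H_i)$ are bounded, and $w$ uniformly controls $\Theta=R+H_1+\dots+H_k$.
\end{enumerate}
Let $\Delta=\Delta_{\Y}(D)$ for a flag with $Y_1=E$. Then, for $\eps$ small enough:
\begin{enumerate}
\item[(a)] if $E$ is the support of $H_1$, then $\bends(\Delta)=k-1$;
\item[(b)] if there are a constant $\theta$ and an effective $G\simq H_1$, not containing $\Supp H_1$, with $w(G)\ge\theta$, then $\bends(\Delta)=k$.
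\end{enumerate}
\end{proposition}
\begin{proof}
Multiply the first coordinate of $\Delta$ by $q$ and the second by $1/q$. This preserves volumes and the number of bends, and the first coordinate now records $w$. We have $\nu=0$, because $w(N)=0$. By control, every effective divisor $\bbQ$-linearly equivalent to $D'$ has value at most $w(D')$. Hence $\mu=w(D')\ge c_1$.

For $0<s<\mu$,
\[\pi^*D'-\frac sqE=\Big(1-\frac s\mu\Big)\pi^*D'+\frac s\mu\Big(\pi^*D'-\frac\mu qE\Big),\]
and the last term is effective. By (V5), the only divisors that can be counted in \eqref{count} are the strict transforms of the supports of the $H_i$. The divisor $E$ is never counted. This gives the upper bounds in (a) and (b).

For the lower bounds, regard spaces of sections as spaces of rational functions, and let $m$ be sufficiently divisible. For rational $x\in(0,\mu]$, formula \eqref{cap} gives
\[\Phi(x)=\lim_m m^{-n}\dim W_x(m),\qquad W_x(m)=\{\varphi\in H^0(mD'/x)\mid w(\varphi)\ge-m\}.\]
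By control, $W_x(m)\subset H^0(Cm\Theta)$ for a constant $C$, so $\Phi$ is uniformly bounded. If $x<z$, then $W_z(m)\subset W_x(m)$, and every subspace $W\subset W_x(m)$ satisfies
\begin{equation}\label{subspace}
\dim W_x(m)-\dim W_z(m)\ge\dim W-\dim(W\cap W_z(m)).
\end{equation}

Choose a constant $\eta\le1$ such that $\eta\,w(H_i)\le\frac12$ for all $i$, and such that the classes $\frac12H_1+tH_i$, $0\le t\le\eta$, stay in a compact subset of the ample cone. For $i\ge2$ put $x_i=c_i$ and $z_i=2c_i/\eta$. The space $W=H^0(m(\frac12H_1+\eta H_i))$ is contained in $W_{x_i}(m)$. Its intersection with $W_{z_i}(m)$ is contained in $H^0(m(\frac12H_1+\frac\eta2H_i))$. By \eqref{subspace},
\[n!\,\big(\Phi(x_i)-\Phi(z_i)\big)\ge n\int_{\eta/2}^{\eta}(\tfrac12H_1+tH_i)^{n-1}\cdot H_i\,dt,\]
and by (2) the right side is at least a constant.

In case (b) we may assume $\theta\le1$, and we also put $x_1=c_1/2$ and $z_1=c_1$. The space $W=H^0(m((1+\theta)H_1-G))$ is contained in $W_{x_1}(m)$. Its intersection with $W_{z_1}(m)$ is contained in $H^0(m(H_1-G))$, which has dimension at most one. Hence $n!\,(\Phi(x_1)-\Phi(z_1))\ge\theta^nH_1^n$, which is again at least a constant.

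Since $\Phi$ is uniformly bounded, Lemma \ref{drop} gives a constant $\zeta\le\frac12$ such that $(\mu-z_i,\mu-\zeta x_i)$ is a bend for each of these indices $i$. As $z_{i+1}/x_i\to0$, these bends are disjoint for small $\eps$.
\end{proof}

\section{Constructing valuations}\label{sec:valuations}

We now produce the valuations required by Proposition \ref{criterion}. The starting point is the following.

\begin{lemma}\label{start}
Let $R'$ be a reduced divisor whose components form an exceptional set. Let $H=F/m$, where $F$ is an ample prime divisor, and suppose that the class of $H$ lies in a fixed bounded set. Then $w=m\ord_F$ controls $R'+H$, with a constant depending only on $R'$ and on this set.
\end{lemma}
\begin{proof}
Take a big $\bbQ$-divisor $L$ with $R'\subset\Bp(L)$. Replacing $L$ by a multiple, we can write $L\simq A'+N'$ with $N'\ge0$ and with $A'-H$ ample for all $H$ under consideration. Choose an effective $G\simq A'-H$ with no component in $R'$.

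Let $\varphi$ be regular off $R'+F$, and put $a_0=\max\{0,-w(\varphi)\}$. For rational $a>a_0$, the divisor $\dv\varphi+a(H+G+N')$ is effective off $R'$, hence effective by (V4). The ample divisor $F$ is not a component of $R'$, so the poles of $\varphi$ along $R'$ are bounded by $a_0N'$. Thus $\dv\varphi\ge-Ca_0(R'+H)$, with $C$ depending only on $N'$. If $a_0=0$, then $\varphi$ is constant. So $a_0=-w(\varphi)$ in all cases.
\end{proof}

We also need a form of the Khovanskii--Teissier inequality which is strict, uniformly over all models.

\begin{lemma}\label{gap}
For every $\theta>0$ there is $\kappa\in(0,1)$ with the following property. If $\alpha,\beta$ are nef and big classes on a model $\pi:Y\to X$, and the angle between $\pi_*\alpha$ and $\pi_*\beta$ is at least $\theta$, then
\[(\alpha^n)^{n-1}\,\beta^n\le(1-\kappa)^{n-1}(\alpha^{n-1}\cdot\beta)^n.\]
\end{lemma}
\begin{proof}
Otherwise there is a sequence of such pairs, on varying models, with $\alpha^n=\beta^n=1$ and $\alpha^{n-1}\cdot\beta\to1$. The numbers $\alpha^{n-i}\cdot\beta^i$ are log-concave in $i$, so $1\le\alpha\cdot\beta^{n-1}\le(\alpha^{n-1}\cdot\beta)^{n-1}$. By (V7) there are numbers $r\to1$ such that $\alpha-r\beta$ and $\beta-r\alpha$ are both pseudo-effective. Their images on $X$ add up to $(1-r)(\pi_*\alpha+\pi_*\beta)$. The pseudo-effective cone of $X$ is closed and contains no line, so
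\[\|\pi_*\alpha-r\pi_*\beta\|=o\big(\|\pi_*\alpha\|+\|\pi_*\beta\|\big).\]
Hence the angle tends to zero, a contradiction.
\end{proof}

\begin{proposition}\label{step}
Suppose that for each small $\eps$ we are given an effective $\bbQ$-divisor $\Theta$ of bounded class, a divisorial valuation $w$ which uniformly controls $\Theta$, and $\bbQ$-divisors $H,B$ whose classes stay in a compact subset of the ample cone. Assume that $H$ is effective and supported on $\Theta$, that $w(H)=1$, and that the distance from $B$ to the span of the components of $\Theta$ is at least a constant.

Then there are a positive rational multiple $H'$ of a prime divisor not in $\Theta$, and a divisorial valuation $w'$, such that:
\begin{enumerate}
\item the class of $H'$ is bounded, and $H'-B$ is $\bbQ$-linearly equivalent to a divisor supported on $\Theta$;
\item $w'$ agrees with $w$ on divisors supported on $\Theta$, and $w'(H')$ lies between two constants;
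\item $w'$ uniformly controls $\Theta+H'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $C$ be the constant of control, and let $K$ be a constant such that $KH-B$ and $KB-H$ are ample. Put $U=X\setminus\Supp\Theta$, and write $a_+=\max\{a,0\}$.

\smallskip\noindent\emph{Step 1: a bound on boundary coefficients.}
The center of $w$ lies outside $U$. So there is a model $\pi:Y\to X$, an isomorphism over $U$, with a smooth prime divisor $E_0$ such that $w=q\ord_{E_0}$. Put $E=E_0/q$, so that $w(E)=1$. Let $T$ be the sum of the other components of $Y\setminus U$, and let $\Theta_T$ be the part of $\pi^*\Theta$ supported on $T$. Note that $\pi^*H-E$ is supported on $T$.

Let $G$ be an effective $\bbQ$-divisor on $Y$ with no component in $T$. Suppose that $G\simq aE+b\,\pi^*B+Q$, where $b\ge0$ and $Q$ is supported on $T$. We claim that
\begin{equation}\label{boundary}
a+Kb\ge0\quad\text{and}\quad Q\le C(a+Kb)\,\Theta_T.
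\end{equation}
Choose an effective $G_0\simq KH-B$ such that $\pi^*G_0$ has no component in $T$. Then
\[G+b\,\pi^*G_0-aE-bK\pi^*H-Q\]
is the divisor of a function $\varphi$ which is regular on $U$, and $w(\varphi)\ge-a-Kb$. Control gives $a+Kb\ge0$ and $\dv\varphi\ge-C(a+Kb)\pi^*\Theta$. Comparing coefficients along $T$ proves the claim.

\smallskip\noindent\emph{Step 2: an ample class almost orthogonal to $T$.}
Let $L=\pi^*B+CK\Theta_T$ and $\gamma=\langle L^{n-1}\rangle$. By \eqref{boundary}, every effective divisor $\bbQ$-linearly equivalent to $L+T$ contains $T$. So $\vol(L+T)=\vol(L)$, and $\gamma$ vanishes on every component of $T$. Put
\[\delta=\gamma\cdot E=\gamma\cdot\pi^*H>0,\qquad\lambda=\frac{\gamma\cdot\pi^*B}{\delta}=\frac{\vol(L)}{\delta}.\]
Then $1/K\le\lambda\le K$. Also $E_0\notin\Null(L)$, and $\Bp(L)$ is disjoint from $U$ by (V5).

Take a sequence $(g:Y'\to Y,\ P)$ as in (V6), for $L$ and $E_0$. In this proof, $o(1)$ denotes a quantity which tends to zero along this sequence for fixed $\eps$, with a bound independent of the functions and divisors being estimated. Put $\pi'=\pi g$. Keep the names $E_0$ and $E$ for the strict transforms, and let $T'$ be the sum of the other components of $Y'\setminus U$. Then $P-\pi'^*B$ is supported on $T'$, and
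\[P^n=\lambda\delta+o(1),\qquad P^{n-1}\cdot E=\delta+o(1).\]

Let $G$ be an effective $\bbQ$-divisor on $Y'$ with no component in $T'$. Suppose that $G\simq aE+bP+Q$, where $b\ge0$ and $Q$ is supported on $T'$. Then $G\le g^*g_*G$, and \eqref{boundary} applies to $g_*G$. The class $g_*P^{n-1}$ is nonnegative on effective divisors and tends to $\gamma$. Using $a\ge-Kb$, we get
\begin{equation}\label{degree}
\begin{split}
P^{n-1}\cdot G&\le(g_*P^{n-1})\cdot\big(aE+b\,\pi^*B+C(a+Kb)\Theta_T\big)\\
&=\delta(a+\lambda b)+o(1)(a_++b).
\end{split}
\end{equation}

Next apply \eqref{boundary} to the image on $Y$ of a general effective $\bbQ$-divisor equivalent to $P$. It shows that $\pi'_*P\simq B+Q$, with $Q$ supported on $\Theta$ and $Q\le CK\Theta$. So the effective class $\pi'_*P$ is bounded, independently of $\eps$ and of $P$. By the hypothesis on $B$, its angle with the span of the components of $\Theta$ is at least a constant $\theta$. Let $\kappa$ be the constant given by Lemma \ref{gap}, and fix a rational number $\sigma$ with
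\[(1+\kappa/2)\lambda\le\sigma\le(1+\kappa)\lambda.\]

\smallskip\noindent\emph{Step 3: the new divisor and the new valuation.}
For each integer $l>0$ such that $lH$ is integral and very ample, consider
\[V_l=\{\psi\in\cO(U)\mid w(\psi)\ge-l\}.\]
This space is finite dimensional by control. It contains $H^0(X,lH)$, so it generates $\cO(lE)$ on $Y'\setminus T'$. Resolve its base locus by a model $Y^{(l)}\to Y'$ which is an isomorphism off $T'$ and on which the strict transform $E^{(l)}$ of $E_0$ is smooth. Let $lM_l$ be the polar divisor on $Y^{(l)}$ of a general element of $V_l$. Then $M_l$ is nef and big, and $M_l-E^{(l)}/q$ is effective and lies over $T'$.

For $m$ large and divisible, with $m\sigma>q$, we choose a prime divisor $F_0\in|mP|$ and a component $Z\not\subset T'$ of $E_0\cap F_0$ as follows.

If $n\ge3$, take $F_0$ very general. By Bertini's theorem, $Z=E_0\cap F_0$ is irreducible, the intersection is generically transverse, and the pullback of $F_0$ to each of the countably many $E^{(l)}$ is a prime divisor.

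If $n=2$, we prescribe a high contact, as in \cite[Lemma 2.2]{Yu}. Let $Z$ be a point of $E_0\setminus T'$. By Riemann--Roch, $mP|_{E_0}$ has a nonzero section whose order at $Z$ is at least $mP\cdot E_0$ minus the genus of $E_0$. For large $m$ this section lifts to $Y'$, and $mP-E_0$ is very ample. A general lift then defines a smooth curve $F_0$, which is irreducible because it is ample.

Put $F=F_0/m\simq P$ and $H'=\pi'_*F$. Property (1) was shown in Step 2. Write $i_Z$ for intersection multiplicity along $Z$. In both cases, taking $m$ large enough for each $P$, we have
\begin{equation}\label{most}
i_Z(E,F)\,(P^{n-2}\cdot Z)=\delta+o(1).
\end{equation}

Let $e,f$ be equations of $E_0,F_0$ in the two-dimensional regular local ring $\cO_{Y',Z}$, and let $d=i_Z(E_0,F_0)$. Choose $x$ such that $(x,e)$ and $(x,f)$ are both regular systems of parameters. Then $(x^d,e)=(e,f)=(x^d,f)$. Define $w'$ as the monomial valuation in $(x,f)$ with $w'(x)=q/d$ and $w'(f)=m\sigma$. It is divisorial, and
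\[w'(E)=1,\qquad w'(F)=\sigma,\qquad w'(T')=0.\]
In particular it agrees with $w$ on divisors of $X$ supported on $\Theta$.

For $h\in\cO_{Y',Z}$ we have $w'(h)\le(q/d)\,i_Z(h,f)$. Let $w_0$ be the monomial valuation with weights $(q/d,q)$. It is the same in the parameters $(x,f)$ and $(x,e)$, so $w'(h)\le(m\sigma/q)\,w_0(h)\le(m\sigma/d)\,i_Z(h,e)$. For a $\bbQ$-divisor $G$ which is effective near $Z$, these inequalities read
\begin{equation}\label{local}
i_Z(G,F)\ge w'(G)\,i_Z(E,F),\qquad i_Z(G,E)\ge\frac{w'(G)}{\sigma}\,i_Z(E,F).
\end{equation}

Let $K'$ be a constant such that $K'H-H'$ is ample, and choose an effective $G_1\simq K'H-H'$ with no component in $\Theta+H'$. Let $\chi$ be a function with divisor $H'+G_1-K'H$ on $X$. It is regular on $U$, so
\begin{equation}\label{chi}
-K'\le w(\chi)\le0,\qquad w'(\chi)\ge-K'.
\end{equation}
In particular $0\le w(H')\le K'$. Since $w'(H')=\sigma+w(H')$, property (2) follows.

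\smallskip\noindent\emph{Step 4: functions regular on $U$.}
We show that, far enough along the sequence,
\begin{equation}\label{old}
-w'(\psi)\ge-\tfrac12\kappa^2\,w(\psi)\qquad\text{for all $\psi$ regular on $U$.}
\end{equation}
If $w(\psi)=0$, then $\psi$ is constant. Otherwise, after taking a power, we may assume that $\psi\in V_l$ and $w(\psi)=-l$. On $Y^{(l)}$, the divisor $G=M_l+\frac1l\dv\psi$ is effective and does not contain $E^{(l)}$. Put
\[\tau=\frac{w'(G)}{\sigma}=\frac{1+w'(\psi)/l}{\sigma}.\]

By the second inequality in \eqref{local}, the restriction of $G$ to $E^{(l)}$ contains the strict transform of $Z$ with at least $\tau$ times its coefficient in the pullback of $F$. If $n\ge3$, that pullback has no other component, so $(M_l-\tau P)|_{E^{(l)}}$ is pseudo-effective. Since $M_l$ and $P$ are nef, it follows that
\[M_l^n\ge M_l^{n-1}\cdot E^{(l)}/q\ge\tau^{n-1}(\delta+o(1)).\]
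If $n=2$, the same inequality follows from \eqref{most} by taking degrees on $E^{(l)}$.

On the other hand, take a general member of the free linear system defined by $V_l$, push it to $Y'$ and divide by $l$. Then \eqref{degree} applies with $a=1$ and $b=0$, and gives $P^{n-1}\cdot M_l\le\delta+o(1)$. The image of $M_l$ on $X$ is supported on $\Theta$, so Lemma \ref{gap} applies to $P$ and $M_l$. It yields
\[(\lambda\delta)^{n-1}\,\tau^{n-1}\delta\le(1+o(1))(1-\kappa)^{n-1}\delta^n.\]
Hence $\lambda\tau\le1-\kappa+o(1)$, and so $1+w'(\psi)/l=\sigma\tau\le1-\kappa^2+o(1)$. The error terms do not depend on $l$ or $\psi$, which proves \eqref{old}.

\smallskip\noindent\emph{Step 5: proof of \textup{(3)}.}
Let $\varphi$ be regular off $\Theta+H'$. On $Y'$ write
\[\dv\varphi=G-aE-bF-Q,\]
where $Q$ is supported on $T'$ and $G\ge0$ has no component in $E+F+T'$. Thus $a=-w(\varphi)$. If $b\le0$, then $\varphi$ is regular on $U$, and the required bound follows from \eqref{old} and the control of $\Theta$ by $w$.

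Suppose that $b>0$. Then $\psi=\varphi\chi^b$ is regular on $U$, and control together with \eqref{chi} gives $a_+\le-w(\psi)\le a+K'b$. Applying control to $\psi$, we obtain on $X$
\begin{equation}\label{poles}
\dv\varphi\ge-C(a_++K'b)\,\Theta-bH'.
\end{equation}
By \eqref{old} and \eqref{chi},
\begin{equation}\label{first}
-w'(\varphi)=-w'(\psi)+b\,w'(\chi)\ge\tfrac12\kappa^2a_+-K'b.
\end{equation}
The first inequality in \eqref{local}, together with \eqref{most}, gives
\[P^{n-1}\cdot G=P^{n-2}\cdot F\cdot G\ge w'(G)(\delta+o(1)).\]
So $w'(G)\le a+\lambda b+o(1)(a_++b)$ by \eqref{degree}, and therefore
\begin{equation}\label{second}
-w'(\varphi)=a+\sigma b-w'(G)\ge\frac{\kappa}{2K}\,b-o(1)(a_++b).
\end{equation}
Adding $4KK'/\kappa$ times \eqref{second} to \eqref{first}, we find
\[-\Big(1+\frac{4KK'}{\kappa}\Big)w'(\varphi)\ge\tfrac12\kappa^2a_++K'b-o(1)(a_++b).\]
For each $\eps$, fix $P$ far enough along the sequence. Then $-w'(\varphi)\ge c\,(a_++b)$, with $c>0$ depending only on $\kappa$, $K$ and $K'$. Together with \eqref{poles}, this proves (3).
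\end{proof}

\section{Counting bends and vertices}\label{sec:counting}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds are in Theorem \ref{bound}. Every prime divisor on a model begins some admissible flag, and the bends depend only on its valuation. So it suffices to construct valuations. We work on a model on which \eqref{kodaira} holds.

(a) Let $0\le k\le\ex(D)$. Choose $k$ prime divisors on $X$, not in $\Null(D)$, which together with $\Null(D)$ form an exceptional set. Let $H_2,\dots,H_{k+1}$ be their strict transforms. By (V5), these and the components of $R$ again form an exceptional set. For small $\eps$ the divisor $A-\sum_{i\ge2}\eps^{i-1}H_i$ is ample, so it is $\bbQ$-linearly equivalent to $H_1=F/m$ with $F$ a general prime divisor. By Lemma \ref{start}, the valuation $w=m\ord_F$ satisfies the hypotheses of Proposition \ref{criterion}(a), and we obtain exactly $k$ bends. The image of $F$ on $X$ is a prime divisor not in $\Null(D)$, as required.

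(b) The value $0$ occurs by (a). Let $2\le k\le\rho_D$. By Remark \ref{independent}, the span of the components of $R$ has codimension $\rho_D$. It does not contain $A$, since it is orthogonal to $\langle D^{n-1}\rangle$. Choose ample $\bbQ$-divisors $A_1=A,A_2,\dots,A_k$ which are linearly independent modulo this span. Put $B_i=A_i-\eps A_{i+1}$ for $i<k$ and $B_k=A_k$, so that
\[A=B_1+\eps B_2+\dots+\eps^{k-1}B_k.\]

Choose $H_1=F/m\simq B_1$ with $F$ a general prime divisor. By Lemma \ref{start}, $m\ord_F$ uniformly controls $R+H_1$. For $j=1,\dots,k-1$, apply Proposition \ref{step} with
\[\Theta=R+H_1+\dots+H_j,\qquad H=H_1,\qquad B=B_{j+1},\]
and call the new divisor $H_{j+1}$. The distance hypothesis holds, because the components of $\Theta$ span the same space as $B_1,\dots,B_j$ and the components of $R$, and because $B_i\to A_i$. We end with divisors $H_1,\dots,H_k$ and a valuation $w$ which satisfy hypotheses (2) and (3) of Proposition \ref{criterion}. Moreover, $w(H_2)$ is at least a constant.

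Up to $\bbQ$-linear equivalence, $H_i-B_i$ is a combination of $B_1,\dots,B_{i-1}$ and the components of $R$. Its coefficients are bounded, since the class of $H_i$ is bounded. Inverting this unipotent triangular system, we see that $B_i-H_i$ is a bounded combination of $H_1,\dots,H_{i-1}$ and the components of $R$. As $B_1\simq H_1$, we conclude that
\[D\simq\sum c_iH_i+N',\qquad c_i=\eps^{i-1}(1+O(\eps)),\]
where $N'-N$ is supported on $R$ and has coefficients $O(\eps)$. Since $\Supp N=R$, hypothesis (1) holds for small $\eps$.

Finally, take a constant $K$ such that $KH_1-H_2$ is ample, and a general effective $G_1\simq KH_1-H_2$. Then $G=(H_2+G_1)/K$ satisfies the condition of Proposition \ref{criterion}(b), and we obtain exactly $k$ bends.

It remains to treat $k=1$. Let $H_1$ and $G$ be $1/m$ times two general members of $|mA|$, with $m$ large and divisible. Let $Z$ be a component of their intersection; it is not contained in $R$. The valuation $w$ along $H_1$ with $w(H_1)=1$ controls $R+H_1$, with some constant $C$. Let $w'$ be the monomial valuation along $Z$ with $w'(H_1)=1$ and $w'(G)=\sigma\in\bbQ_{>0}$.

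Let $\varphi$ be regular off $R+H_1$, and put $a=-w(\varphi)$. The divisor $G'=\dv\varphi+aH_1+CaR$ is effective and does not contain $\Supp H_1$. Hence
\[w'(\varphi)+a=w'(G')\le\sigma\,\frac{i_Z(G',H_1)}{i_Z(G,H_1)}\le\sigma a\,\frac{A^{n-1}\cdot(A+CR)}{i_Z(G,H_1)\,(A^{n-2}\cdot Z)}.\]
For $\sigma$ small, independently of $\varphi$, this gives $-w'(\varphi)\ge a/2$. So $w'$ controls $R+H_1$. Proposition \ref{criterion}(b), applied to data independent of $\eps$, gives exactly one bend.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vertices}]
Suppose that $Y_1\in|mD|$ is smooth. By the description of slices in \cite[\S4]{LM09} and Serre vanishing, the slice of $\Delta_{\Y}(D)$ at $t\in[0,1/m)$ is $1-mt$ times the body of $D|_{Y_1}$. So $\Delta_{\Y}(D)$ is a pyramid over that body (compare \cite{AKL14}), and it has one more vertex. Cutting by general members of $|mD|$, we reduce to the case $n=3$.

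Let $k=v-4$, and choose disjoint smooth curves $C_1,\dots,C_k\subset X$, of genera $g_i$. For large $m$, the ideal sheaf of their union twisted by $mD$ is globally generated. A general section of a globally generated bundle of rank two on a curve has no zeros, so a general surface $S\in|mD|$ containing the curves is smooth. On $S$,
\[C_i^2=2g_i-2-(K_X+mD)\cdot C_i,\]
which is negative for large $m$.

We now follow the construction of \cite[\S5]{RS}. Put $A=D|_S$. For small positive rational numbers $a_i$, let $C$ be a rational multiple of a smooth curve with $C\simq A-\sum a_iC_i$ ample. For $0\le t\le1$, the negative part of the Zariski decomposition of $A-tC\simq(1-t)A+t\sum a_iC_i$ is
\[N_t=\sum_i\Big(ta_i+(1-t)\frac{A\cdot C_i}{C_i^2}\Big)_{+}C_i.\]
For general $a_i$, the curves $C_i$ enter $N_t$ at $k$ distinct times in $(0,1)$. Take the flag given by $\Supp C$ and a point outside the $C_i$. By \cite[Theorem 6.4]{LM09}, after rescaling the axes, the polygon of $A$ is
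\[\{(t,y)\mid0\le t\le1,\ 0\le y\le(A-tC-N_t)\cdot C\}.\]
Its upper boundary has positive height at $t=0$ and height zero at $t=1$. It has exactly $k$ corners, because $C\cdot C_i>0$. So the polygon has $k+3$ vertices, and the pyramid over it has $k+4=v$.
\end{proof}

\begin{remark}
By Lemma \ref{polygon} and Theorem \ref{bound}, at most $\rho_D$ interior slices of a Newton--Okounkov polytope of $D$ contain a face of codimension two. For $n\ge3$ we do not claim that the bends constructed above come from such faces, nor that the bodies in Theorem \ref{main} can always be chosen to be polytopes.
\end{remark}

\end{document}
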